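\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{example}{\paragraph{Example}}{\hfill\qed\medskip}
\newcommand{\last}{\mathit{last}}

\begin{document}

\begin{frontmatter}

\title{Succinct Encodings for Range Majority Queries \\ with Optimal Time at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider how to encode an array $A$ of length $n$ so that, once $A$ is discarded, one can still locate the elements that fill more than a given fraction of any range. A minimum fraction $\tau$ is fixed in advance, and each query brings its own fraction $\tau'\ge\tau$. We give an encoding of $n\lg(1/\tau)+O(n)$ bits that answers queries in $O(1/\tau')$ time. The time is worst-case optimal for every $\tau'$, and the space is optimal up to the additive $O(n)$ term whenever $1/\tau\le n/\lg n$. The best previous encoding takes $O(n\log(1/\tau))$ bits and $O(1/\tau)$ time, and grows to $O(n\log^2(1/\tau))$ bits when replicated to reach $O(1/\tau')$ time. Our encoding also gives the frequency of each answer, and any of its occurrences in constant time. It is built deterministically in $O(n\log n)$ time.
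\end{abstract}

\end{frontmatter}

\section{Introduction}

Many questions about the ranges of an array can be answered from far less information than the array holds, provided that the answers are positions rather than values. A data structure that does so without consulting the array is called an \emph{encoding}. The model case is that of range minima, where $2n+o(n)$ bits give constant query time \cite{FH11}. That result is optimal in time, and it is optimal in space including the leading constant. In this paper we obtain a result of the same kind for range majorities.

\begin{definition}
An element is a \emph{$\tau'$-majority} of $A[i,j]$ if its number of occurrences there exceeds $\tau'(j-i+1)$. A \emph{range $\tau'$-majority query} specifies $i$, $j$ and $\tau'$, and asks for a position in $[i,j]$ of each such element.
\end{definition}

Navarro and Thankachan \cite{NT16} introduced encodings for this problem. Their structure is built for a threshold $\tau$ and accepts any $\tau'\ge\tau$. It takes $O(n\log(1/\tau))$ bits, which they proved necessary up to a constant factor, and $O((1/\tau)\log\log_w(1/\tau)\log n)$ query time, where $w$ is the word size. Gawrychowski and Nicholson \cite{GN17} lowered the time to $O(1/\tau)$ within the same asymptotic space.

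Two gaps remain. First, the time is governed by $\tau$, although a query has fewer than $1/\tau'$ answers. On an encoding built for $\tau=2^{-\sqrt{\lg n}}$, the time bound for an ordinary majority query ($\tau'=1/2$) is $2^{\sqrt{\lg n}}$. The known remedy \cite{NT16} keeps one encoding for each power of two up to $1/\tau$, which multiplies the space by $\log(1/\tau)$. Second, even for one fixed threshold, the upper and lower bounds on space differ by a constant factor. We close both gaps with one structure.

We start in Section~\ref{sec:lb} by fixing the space to aim for. A lower bound with leading constant 1 is known when $1/\tau$ is below about $n^{1/4}$, even for a weaker query \cite{GN17}. For counting queries, a short argument covers a wider range. We write $\lg$ for $\log_2$.

\begin{theorem}\label{thm:lb}
Let $1/n\le\tau<1$. An encoding that determines the number of $\tau$-majorities of every range needs at least $(n-1/\tau)\lg(1/\tau)-4n$ bits in the worst case. This is $n\lg(1/\tau)-O(n)$ for $1/\tau\le n/\lg n$.
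\end{theorem}

Our main result matches this bound. In Section~\ref{sec:rep} we store the relevant occurrence lists in $n\lg(1/\tau)+O(n)$ bits \emph{minus} a saving that grows when equal elements lie close together. In Section~\ref{sec:query} we add the structures that make the time depend on $\tau'$. They may take $\Theta(n\log(1/\tau))$ bits, but they are large only when equal elements lie close together, and we show that the saving pays for them. Section~\ref{sec:constr} covers the construction. We work on a word RAM with $w=\Omega(\log n)$.

\begin{theorem}\label{thm:main}
Let $1/n\le\tau<1$. Every array of length $n$ has an encoding of $n\lg(1/\tau)+O(n)$ bits that answers range $\tau'$-majority queries in $O(1/\tau')$ worst-case time, for every $\tau\le\tau'<1$ given at query time. The query returns the frequency of each $\tau'$-majority in the range. After it, the position of the $q$th occurrence in the range of any of them, for any $q$, is obtained in $O(1)$ time. The encoding is built deterministically in $O(n\log n)$ time.
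\end{theorem}

The hidden constants do not depend on $\tau$ or $\tau'$. A range can have $\lceil1/\tau'\rceil-1$ answers, so the time is worst-case optimal. Table~\ref{tab:results} compares the bounds. For constant $\tau$ ours coincide with those of \cite{GN17}; the improvement concerns every $\tau=o(1)$.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{l|c|c}
Source & Space (bits) & Time for $\tau'\ge\tau$ \\ \hline
\cite{NT16} & $O(n\log(1/\tau))$ & $O((1/\tau)\log\log_w(1/\tau)\log n)$ \\
\cite{NT16} & $O(n\log(1/\tau)+n\log\log n)$ & $O((1/\tau)\log\log_w(1/\tau))$ \\
\cite{NT16} & $O(n\log^2(1/\tau))$ & $O((1/\tau')\log\log_w(1/\tau')\log n)$ \\
\cite{GN17} & $O(n\log(1/\tau))$ & $O(1/\tau)$ \\
\cite{GN17}, replicated & $O(n\log^2(1/\tau))$ & $O(1/\tau')$ \\ \hline
Theorem~\ref{thm:main} & $n\lg(1/\tau)+O(n)$ & $O(1/\tau')$
\end{tabular}
\end{center}
\caption{Encodings for range majorities, for $\tau\le1/2$. The fifth row applies the replication technique of \cite{NT16} to the structure of \cite{GN17}.}
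\label{tab:results}
\end{table}

\section{Related Work}

We first place our techniques among earlier solutions, and then state the succinct data structures we rely on.

\subsection{Range Majorities}

The problem is due to Karpinski and Nekrich \cite{KN08}. Durocher et al.~\cite{DHMNS13} reached $O(1/\tau)$ time for a fixed threshold with $O(n\log(1/\tau))$ words. They attach a short list of candidates to each of a family of overlapping intervals, and verify the candidates at query time. Gagie et al.~\cite{GHMN11} and Chan et al.~\cite{CDSW12} let the query choose the threshold. Belazzougui et al.~\cite{BGMNN21} obtained $O(1/\tau')$ time with $(1+\epsilon)nH+o(n)$ bits, where $H$ is the empirical entropy of $A$, by keeping candidates for each scale of length and threshold. These structures represent $A$, so they may need $\Omega(n\log n)$ bits whatever the threshold.

To our knowledge, the best encodings are those of \cite{NT16,GN17}; Jo and Satti \cite{JS25} survey the area. Gawrychowski and Nicholson, who define majorities with a non-strict inequality, also prove that deciding whether a range has a $(1/k)$-majority needs $n\lg(k/e)-\Theta(k^4\lg k)$ bits.

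We reuse several ideas from this work. Our windows and candidate lists follow \cite{DHMNS13,BGMNN21}. Our zones are an aligned version of the maximal segments of \cite{NT16}, and our layout of the zones plays the role of their coalesced bitmaps. Verifying the candidates as a batch appears in \cite{DHMNS13,GN17}. The new ingredients are the constant-time addressing of the zones within $O(n)$ bits, and the balance between the bits saved on nearby occurrences and the bits spent on locating them.

\subsection{Partial Sums, Trees and Tries}

A bitmap of length $m$ can be stored in $O(m)$ bits so that counting the 0s or 1s in a prefix ($rank$) and finding the $q$th 0 or 1 ($select$) take constant time \cite{Cla96,Mun96}. All our bitmaps have this support. Writing numbers in unary gives part (a) of the next lemma. Part (b) is the Elias--Fano representation \cite{Eli74,Fan71,OS07}.

\begin{lemma}\label{lem:sums}
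Consider $m$ nonnegative integers of sum $s$, with $m,s\le n^{O(1)}$.
\begin{enumerate}
\item[(a)] With $O(m+s)$ bits, built in $O(m+s)$ time, we obtain in constant time any prefix sum, and the first prefix whose sum exceeds a given value.
\item[(b)] With $O(m\lg(2+s/m))$ bits, built in $O(m)$ time, we obtain any prefix sum in constant time.
\end{enumerate}
\end{lemma}

By part (a), $m$ bit strings of total length $s$ can be stored in $O(m+s)$ bits with constant-time access to the boundaries of each. We store all lists in this way. The $\gamma$-code of an integer $1\le z\le n^{O(1)}$ has at most $2\lg z+1$ bits and is decoded in constant time.

\begin{lemma}[{\cite[Thm.~1]{NS14}}]\label{lem:tree}
An ordered tree with $m$ nodes can be stored in $O(m)$ bits, built in $O(m)$ time, so that the following take constant time: depth, ancestor at a given depth, leftmost descendant leaf, conversion between nodes and preorder numbers, and conversion between leaves and their left-to-right ranks.
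\end{lemma}

The \emph{signature} of an increasing sequence of integer keys lists, for every two consecutive keys, the highest bit position at which they differ (the lowest position is 0). The signature determines the Patricia trie of the keys. The next lemma is the blind search of Ferragina and Grossi \cite{FG99}, as implemented for integers by Grossi et al.~\cite[Sec.~3]{GORR09}.

\begin{lemma}\label{lem:blind}
Let $b=O(\sqrt{\lg n})$. Given the signature of at most $b$ increasing keys of $O(\lg n)$ bits, the rank of the predecessor of any integer among them is found in $O(1)$ time and $O(1)$ accesses to the keys. This uses shared tables of $o(n)$ bits, built in $o(n)$ time.
\end{lemma}

The signature may be given in any easily decoded format of $O(b\lg\lg n)=o(\lg n)$ bits, as one more table converts it into the trie. Our encoding has a polylogarithmic number of components, and we omit the $o(n)$ bits taken by their headers and by shared tables.

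\section{Lower Bound}\label{sec:lb}

As in \cite{NT16,GN17}, we recover permutations from the answers. The bound of Theorem~\ref{thm:lb} is negative for $\tau\ge1/4$, so let $\tau<1/4$. Put $m=\lceil1/(2\tau)\rceil-1$, so that $2m<1/\tau$ and $m\ge1/(4\tau)$. Let $A$ consist of $\lfloor n/m\rfloor$ permutations of $\{1,\ldots,m\}$, the first being the identity, followed by fixed padding.

In a range of length at most $2m$, every element present is a $\tau$-majority. The encoding thus gives the number $d(p,q)$ of distinct elements of any such range $A[p,q]$. Take $p$ in one permutation and $q$ in the next. Then $d(p,q)=d(p,q-1)$ if and only if $A[q]$ occurs in $A[p,q-1]$. The largest $p$ with this property is the position of $A[q]$ in the earlier permutation. Hence the encoding determines all the permutations, from left to right, and in the worst case its length is at least
\[
(\lfloor n/m\rfloor-1)\lg(m!)\;\ge\;(n-2m)\frac{\lg(m!)}{m}\;\ge\;(n-1/\tau)\lg\frac{1}{4e\tau}.
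\]
Since $\lg(4e)<4$, Theorem~\ref{thm:lb} follows.

If $1/\tau>n/\lg n$, the same argument with $m=\lfloor n/(2\lg n)\rfloor$ gives $n\lg n-O(n\lg\lg n)$ bits. The leading constant of Theorem~\ref{thm:main} is therefore optimal in that range too.

\section{A Succinct Representation of the Occurrences}\label{sec:rep}

From now on the array is $A[0,n-1]$, and we call its distinct elements \emph{symbols}. Let $k$ be the least power of two with $k\ge1/\tau$. Then $2\le k<2n$ and $\lg k<\lg(1/\tau)+1$. For a query we put
\[
L=j-i+1,\qquad c=\lfloor\tau'L\rfloor+1 .
\]
The answers are the symbols with at least $c$ occurrences in $[i,j]$. We have $L/k<c\le L$ and $L/c<1/\tau'$, so our goal is $n\lg k+O(n)$ bits and $O(L/c)$ time.

An interval is \emph{aligned} if it has the form $[u2^e,(u+1)2^e)$ for integers $u,e\ge0$. \emph{Block} $\beta$ is the interval $[\beta k,(\beta+1)k)$.

\subsection{Windows and Zones}\label{sec:zones}

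For $2^\ell\le2n$, the \emph{windows of level $\ell$} are the intervals $[u2^\ell,(u+2)2^\ell)$ with $0\le u<n/2^\ell$. There are at most $3n/2^\ell$ of them, and all lie in $[0,5n)$. Positions from $n$ onwards hold no symbol.

Let $K\le g\le2n$ be powers of two. A symbol is \emph{$K$-heavy} in a window $W$ if it occurs more than $|W|/(4K)$ times in $W$. Thus fewer than $4K$ symbols are $K$-heavy in $W$. Take the union of the windows of level at least $\lg g$ in which $x$ is $K$-heavy. The maximal intervals of this union are the \emph{$(K,g)$-zones} of $x$. Each zone is a union of aligned intervals of length $g$.

\begin{lemma}\label{lem:zones}
\begin{enumerate}
\item[(a)] The $(K,g)$-zones of all the symbols have total length at most $8Kn$.
\item[(b)] Suppose $L\ge g$ or $g=K$. Let $W$ be the window of level $\ell=\lceil\lg\max(g,L)\rceil$ whose first half contains $i$. Then $[i,j]\subseteq W$, and every symbol with more than $L/K$ occurrences in $[i,j]$ is $K$-heavy in $W$.
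\end{enumerate}
\end{lemma}
\begin{proof}
(a) Among the windows that define the zones of $x$, take a minimal subfamily with the same union. No point lies in three of its members, since one of three intervals with a common point is covered by the other two. The length of each member is less than $4K$ times the number of occurrences of $x$ in it. So the union has length at most $8K$ times the frequency of $x$ in $A$. Now sum over $x$.

(b) The inclusion holds because $L\le2^\ell$. If $L\ge g$, then $2^\ell<2L$, so $L/K>|W|/(4K)$. Otherwise $2^\ell=g=K$, so $|W|/(4K)=1/2$ and a single occurrence makes a symbol heavy.
\end{proof}

By part (b) applied to $[p,p]$, every position $p$ lies in a $(k,k)$-zone of $A[p]$. We \emph{rename} the array: the occurrences of $x$ in each $(k,k)$-zone of $x$ receive a new symbol of their own.

Renaming does not affect the queries. If an old symbol has $c>L/k$ or more occurrences in $[i,j]$, then $[i,j]$ lies in one of its zones, so all these occurrences receive the same new symbol. Conversely, if a new symbol has $c$ or more occurrences in $[i,j]$, then so does the old symbol it came from, and the previous sentence applies.

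In the sequel $A$ is the renamed array. Each symbol has a \emph{home}, namely the interval of the numbers of the blocks that form its zone. All its occurrences lie in those blocks. By Lemma~\ref{lem:zones}(a), the homes have total length at most $8n$.

\subsection{Addressing the Zones}

We cannot afford $\lg n$ bits, or even $\lg\lg n$, to refer to a home. The next lemma gives the homes names that are small on average, and that identify a home once we know one of its blocks. It uses two shifted dyadic grids, a standard device known as the one-third trick (see, e.g., \cite{Cha98}).

\begin{lemma}\label{lem:names}
Consider a multiset of nonempty integer intervals in $[0,N)$, of total length $Z$. We can give each interval $I$ an integer \emph{name} $\nu(I)\ge1$ and an integer \emph{shift} $\delta(I)$ so that:
\begin{enumerate}
\item[(a)] The intervals $I+\delta(I)$ are pairwise disjoint and lie in $[0,8Z)$.
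\item[(b)] Intersecting intervals have different names. If $D(\beta)$ is the largest name of an interval containing $\beta$ (or 0 if there is none), then $\sum_\beta D(\beta)\le16Z$.
\item[(c)] A structure of $O(N+Z)$ bits, built in $O(N+Z)$ time, returns $\delta(I)$ in constant time, given either $\nu(I)$ and a point of $I$, or just a point of $I+\delta(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the least even integer with $2^G\ge8N$, and let $\theta=(2^G-1)/3$, which is $0101\ldots01$ in binary. The \emph{cells} of grid 0 are the aligned subintervals of $[0,2^G)$. The cells of grid 1 are the same intervals moved $\theta$ units to the left. The largest cell of each grid contains $[0,N)$. For $2\le e\le G$, the value $\theta\bmod2^e$ lies between $2^e/4$ and $3\cdot2^e/4$. So the left ends of two cells of length $2^e$ from different grids are at least $2^e/4$ apart.

Given $I$, take the least $e$ with $2^e\ge4|I|$. Then $I$ cannot contain left ends of cells of length $2^e$ from both grids. Hence, in some grid, $I$ lies inside a single cell $C(I)$ of length $2^e<8|I|$. We assign $I$ to that grid.

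For each grid we form an ordered tree. It has a root, one leaf for each point of the largest cell, and one node for each interval assigned to the grid. These nodes are nested as their cells are, and intervals with the same cell form a path. The leaves below the node of $I$ are thus the points of $C(I)$. If this node has depth $d\ge1$ in the tree of grid $a\in\{0,1\}$, we set $\nu(I)=2d-a$. We list the intervals in preorder, one tree after the other. With $o(I)$ the sum of $|C(I')|$ over the intervals $I'$ listed before $I$, we set $\delta(I)=o(I)-\min C(I)$.

Part (a) holds because $I+\delta(I)\subseteq[o(I),o(I)+|C(I)|)$. For (b), a point $\beta\in I$ and the name $\nu(I)$ determine the node of $I$, as the ancestor of leaf $\beta$ at a known depth in a known tree. That depth is at most the number of intervals $I'$ with $\beta\in C(I')$. Therefore $\sum_\beta D(\beta)\le2\sum_{I'}|C(I')|\le16Z$.

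For (c), we store the trees by Lemma~\ref{lem:tree}, a bitmap marking the interval nodes in preorder, and the lengths $|C(I)|$ in list order by Lemma~\ref{lem:sums}(a). The bitmap converts between the node of $I$ and its place in the list. A name and a point of $I$ give the node by an ancestor query. A point of $I+\delta(I)$ gives the place in the list by a search in the prefix sums. In either case, $o(I)$ is then a prefix sum, and $\min C(I)$ is given by the rank of the leftmost leaf of the node.
\end{proof}

We apply the lemma to the homes, with $N=\lceil5n/k\rceil$ and $Z\le8n$. The \emph{key} of a position $p$ is $p+k\delta$, where $\delta$ is the shift of the home of $A[p]$. The keys are distinct and lie in $[0,64kn)$. Let them be $y_0<\cdots<y_{n-1}$, and let $P[r]$ be the position with key $y_r$. We call $r$ the \emph{index} of that position. The occurrences of a symbol have consecutive indexes, in left-to-right order, so $P$ is a concatenation of the occurrence lists.

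We also need a way to refer to an index from a nearby place of $A$. Sort the positions $p$ by block, then by the name of the home of $A[p]$, and then by $p$. The \emph{handle} of $p$ is its rank in this order, counting from 0. Since we sort by block first, \emph{a position and its handle lie in the same block}.

\begin{lemma}\label{lem:layout}
With $O(n)$ bits we can do the following in constant time.
\begin{enumerate}
\item[(a)] Given an index $r$, find the first and last index of its symbol, the shift of the home of that symbol, and the block containing $P[r]$.
\item[(b)] Given the handle of a position, find its index.
\end{enumerate}
\end{lemma}
\begin{proof}
A bitmap marks the first index of every symbol. Call $\lfloor y_r/k\rfloor$ the \emph{slot} of $r$. We store the number of indexes in each of the $64n$ slots by Lemma~\ref{lem:sums}(a). This gives the slot of any index and the first index in any slot. The slot of $r$ lies in the shifted home of its symbol, so Lemma~\ref{lem:names}(c) gives the shift $\delta$. The block of $P[r]$ is the slot minus $\delta$.

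For (b), list the pairs $(\beta,\nu)$ with $1\le\nu\le D(\beta)$ in lexicographic order. There are at most $128n$ of them. By Lemma~\ref{lem:sums}(a) we store the values $D(\beta)$ and, for each pair, the number of positions in block $\beta$ whose symbol has a home named $\nu$. Two searches in these sums convert a handle into its pair $(\beta,\nu)$ and its offset $o\ge0$ among the positions of that pair. Those positions are exactly the occurrences of one symbol in block $\beta$. We obtain the shift $\delta$ from $(\beta,\nu)$, and add $o$ to the first index in slot $\beta+\delta$.
\end{proof}

\subsection{Storing the Positions}\label{sec:pos}

To access $P$ it would now suffice to store each $P[r]\bmod k$, in $n\lg k$ bits. We store less, to make room for Section~\ref{sec:query}.

If indexes $r-1$ and $r$ belong to the same symbol, \emph{link} $r$ goes from position $P[r-1]$ to position $P[r]$. Its \emph{length} is $d=P[r]-P[r-1]$. The lengths add up to at most $8kn$, by Lemma~\ref{lem:zones}(a). The \emph{credit} of the link is
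\[
\max(0,\;\lg k-\lceil\lg d\rceil),
\]
and $\Phi\le n\lg k$ denotes the total credit of all the links.

Let $t\ge2$ be a power of two. It will be an absolute constant, fixed in Section~\ref{sec:total}; until then, the constants hidden in our \emph{space} bounds do not depend on $t$. Choose a residue $a$ such that the links $r\equiv a\pmod t$ have total credit at most $\Phi/t$. We call those links \emph{cut}. An index is a \emph{head} if it is the first of its symbol or is congruent to $a$ modulo $t$. So for every $r$, either $r$ is a head or link $r$ exists and is uncut, but not both.

We reach each position by a short walk from a head, much as in a sampled suffix array \cite{GV05}. We store each link at the \emph{position} where it starts, so that it can also be followed without knowing any index.

\begin{lemma}\label{lem:pos}
With $n\lg k-(1-1/t)\Phi+O(n\lg(2+\Phi/n))$ bits we can compute $P[r]$ and $y_r$ in $O(t)$ time. Given a position $p$, we can also find in constant time the uncut link that starts at $p$, if there is one.
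\end{lemma}
\begin{proof}
A bitmap marks the heads, and for each head $r$ we store $P[r]\bmod k$ in $\lg k$ bits. A second bitmap marks the positions at which an uncut link starts. In the order of these positions, we write $d-1$ in a field of $\lceil\lg d\rceil$ bits, where $d$ is the length of the link.

The width of a field is $\lg k$, minus the credit, plus an \emph{excess} $\max(0,\lceil\lg d\rceil-\lg k)$. The excess is at most $d/k$, so the excesses add up to at most $8n$. The heads and the fields together thus take at most $n\lg k-(1-1/t)\Phi+8n$ bits. To locate the fields, we store the credits and the excesses by Lemma~\ref{lem:sums}(b), as two sequences of length $n$ with zeros at unmarked positions. This takes $O(n\lg(2+\Phi/n))$ bits. One $rank$ and two prefix sums then give either boundary of a field.

Given $r$, we find the last head $r_0\le r$, which satisfies $r-r_0<t$. Its stored remainder and its block (Lemma~\ref{lem:layout}) give $P[r_0]$. We follow $r-r_0$ uncut links to reach $P[r]$, and add $k\delta$ to obtain $y_r$.
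\end{proof}

\begin{example}
Let $A=\langle x~y~x~x~z~y~y~x\rangle$ and $k=8$. Renaming splits no symbol. With the homes in the order $x,y,z$, we have $P=\langle0~2~3~7~1~5~6~4\rangle$. Links $1,2,3,5,6$ have lengths $2,1,4,4,1$ and credits $2,3,1,1,3$, so $\Phi=10$. For $t=4$ we may take $a=3$, which cuts link 3. The heads $0,3,4,7$ take 12 bits. The uncut links start at positions $0,1,2,5$ and take $1+2+0+0$ bits. The total is 15 bits instead of 24. To compute $P[6]$ we start at $P[4]=1$ and follow the links stored at positions 1 and 5.
\end{example}

\subsection{Searching the Occurrences}

For a symbol $x$ and an integer $p$, let $\last_x(p)$ be the largest index $r$ of $x$ with $P[r]\le p$. If there is none, it is the first index of $x$ minus 1. The occurrences of $x$ in $[i,j]$ are then
\begin{equation}\label{eq:occ}
P[\last_x(i-1)+1],\;\ldots,\;P[\last_x(j)].
\end{equation}
So two values of $\last_x$ give the frequency of $x$ in the range and direct access to all its occurrences there.

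Fix a power of two $b\ge2$ with $b=\Theta(\sqrt{\lg n})$, and let $S=b^4=\Theta(\lg^2n)$. In time bounds we treat $t$ as a constant from now on.

\begin{lemma}\label{lem:finger}
With $O(n\lg(2+\Phi/n))$ further bits, given an integer $p$ and any index $r$ of a symbol $x$, we can compute $\last_x(p)$ in time $O(1+|\last_x(p)-r|/S)$.
\end{lemma}
\begin{proof}
For $v=0,1,2,3$, take the keys whose index is a multiple of $b^v$, cut them into groups of $b$ consecutive keys, and store the signature of each group. For $v\ge1$ this takes $O((n/b)\lg\lg n)=O(n)$ bits.

For $v=0$, we write each entry $e$ of a signature as a sign and the $\gamma$-code of $1+|e-\lg k|$. We claim that $\sum|e-\lg k|\le65n+\Phi$. If $e\ge\lg k+u$ with $u\ge1$, then the nondecreasing sequence $\lfloor y_r/(k2^u)\rfloor$ increases between the two keys. This happens at most $64n/2^u$ times, so the entries above $\lg k$ contribute at most $64n$. If $e<\lg k$, then the two keys share a slot. They therefore form a link, of length less than $2^{e+1}$, and $\lg k-e$ is at most its credit plus 1. This proves the claim. By concavity of the logarithm, the codes take $O(n\lg(2+\Phi/n))$ bits.

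To search, we first compare $p$ with the first and last occurrences of $x$, which settles the case where $p$ is not between them. Otherwise $\last_x(p)$ is the index of the largest key not exceeding $y=p+k\delta$, where $\delta$ is the shift of the home of $x$. Starting at $S\lfloor r/S\rfloor$ and moving in steps of $S$, we find the last multiple of $S$ whose key is at most $y$. This takes the stated time. Four applications of Lemma~\ref{lem:blind}, for $v=3,2,1,0$, then find the last multiple of $b^v$ whose key is at most $y$.
\end{proof}

\section{Answering Queries in $O(1/\tau')$ Time}\label{sec:query}

We distinguish three cases by the required count $c$. If $c<t$, there is time to scan the range. If $c\ge2S$, there is space for explicit lists of candidates. In between, we find the candidates by sampling the occurrences. The small and intermediate cases share the following tool.

\subsection{Locating Indexes}

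The next lemma retrieves the indexes of selected positions near a query range. Each selected position $p$ has an \emph{exponent} $e(p)$, and is needed only by ranges of length about $2^{e(p)}$ or more. The smaller the exponent, the more bits the position costs.

\begin{lemma}\label{lem:locate}
Let $h\le n$ be a power of two and $E\ge\lg k$ an integer. Let $Q$ be a set of positions with integer exponents $\lg h\le e(p)\le\min(E,\lceil\lg n\rceil)$. There is a structure of
\[
O\Big(\frac nh+\sum_{p\in Q}\big(\lg(2h)+E-e(p)\big)\Big)
\]
bits that, given $[i,j]$ with $h\le L\le2^E$, lists the indexes of a set $Q'\subseteq Q$ in time $O(L/h+|Q'|)$. The set $Q'$ contains every $p\in Q\cap[i,j]$ with $e(p)\le\lceil\lg L\rceil$. Every $p\in Q'$ has $e(p)\le\lceil\lg L\rceil$ and lies in $[i-2L,j+2L]$.
\end{lemma}
\begin{proof}
For each admissible exponent $e$ and each aligned interval $J$ of length $2^e$ that meets $[0,n)$, we store the sorted list of the handles of the positions $p\in Q\cap J$ with $e(p)=e$. There are at most $3n/2^e$ lists for exponent $e$, and $O(n/h)$ in all.

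A handle lies in the block of its position. So the handles listed for $J$ lie in the aligned interval of length $\max(k,2^e)\le2^E$ that contains $J$. We $\gamma$-code their differences, measuring the first from the point just before that interval. The differences in one list add up to at most $2^E$. With $u=E-e$, the differences in all the lists of exponent $e$ add up to at most $3n2^u$. Every difference $z$ satisfies
\[
\lg z\;\le\;2u+\lg h+\frac{z}{4^uh}.
\]
Hence, if $n_e$ positions have exponent $e$, their codes take $O(n_e(\lg(2h)+u)+n/(2^uh))$ bits. Summing over $e$ gives the space bound.

A query decodes the lists of the intervals $J$ that meet $[i,j]$, for $\lg h\le e\le\lceil\lg L\rceil$, and converts the handles to indexes by Lemma~\ref{lem:layout}(b). The number of lists is at most $\sum_e(L/2^e+2)=O(L/h+\lg(2L/h))=O(L/h)$. Each $J$ is shorter than $2L$, which gives the last assertion.
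\end{proof}

\subsection{Small Counts}\label{sec:small}

Suppose $c<t$. Then $L<kt$, and we may spend $O(L)=O(L/c)$ time.

We store the structure of Lemma~\ref{lem:locate} with $h=1$ and $E=\lg(kt)$. The set $Q$ consists of the starting positions of the cut links of length $d\le kt$, with exponent $\lceil\lg d\rceil$. Here $E-e(p)$ is at most $\lg t$ plus the credit of the link. The cut links have total credit at most $\Phi/t$, so the space is
\begin{equation}\label{eq:small}
O(n\lg t+\Phi/t).
\end{equation}

A query finds all the links with both ends in $[i,j]$. The uncut ones are read at the $L$ positions of the range, by Lemma~\ref{lem:pos}. The cut ones have length less than $L$, so Lemma~\ref{lem:locate} lists the index $r$ of the start of each, among at most $5L$ indexes. The ends of such a link are $P[r]$ and $P[r+1]$.

We write these links in a working array of length $L$. They split $[i,j]$ into paths, one for each symbol present. We report the paths with at least $c$ positions, and copy each into an array to give access to its occurrences. All this takes $O(L)$ time.

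\subsection{Intermediate Counts}\label{sec:mid}

Suppose $t\le c<2S$, and let $h$ be the power of two with $h\le c<2h$. Then $t\le h\le\min(S,n)$ and $h\le L<2kh$. We build the following structure for every power of two $h$ with $t\le h\le\min(S,n)$.

A position is an \emph{anchor} if its index is a multiple of $h$. There are at most $2n/h$ anchors, and any $h$ consecutive occurrences of a symbol include one. For an anchor $p$, let $e(p)$ be the least integer $e$ such that some interval of length at most $2^e$ contains $p$ and at least $h$ occurrences of $A[p]$. If $A[p]$ has fewer than $h$ occurrences, let $e(p)=\infty$. Finite values lie between $\lg h$ and $\lceil\lg n\rceil$. We store the structure of Lemma~\ref{lem:locate} with $E=\lg(2kh)$, where $Q$ is the set of anchors with $e(p)\le E$.

An anchor with a small exponent is expensive, but it is surrounded by many links with a large credit. This is what bounds the space.

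\begin{lemma}\label{lem:mid}
These structures take $O(n+\Phi/t)$ bits over all $h$.
\end{lemma}
\begin{proof}
Fix $h$. For each $p\in Q$, choose $h$ consecutive occurrences of $A[p]$ that include $p$ and lie in an interval of length at most $2^{e(p)}$. Each of the $h-1$ links between them has credit at least $\lg k-e(p)=E-e(p)-\lg(2h)$. If $\Phi_p$ is the total credit of these links, then
\[
E-e(p)\;\le\;\lg(2h)+\frac{\Phi_p}{h-1}.
\]
Link $r$ can be chosen only by anchors with index in $[r-h+1,r+h-2]$, and there are at most two of those. So $\sum_p\Phi_p\le2\Phi$. Since $h\ge2$, Lemma~\ref{lem:locate} uses $O((n/h)\lg(2h)+\Phi/h)$ bits. The sum over the powers of two $h\ge t$ is $O(n+\Phi/t)$.
\end{proof}

\begin{lemma}\label{lem:cand}
The set $Q'$ listed for $[i,j]$ has at most $18L/h$ anchors. Every symbol with at least $c$ occurrences in $[i,j]$ has an anchor in $[i,j]$, and all its anchors in $[i,j]$ belong to $Q'$.
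\end{lemma}
\begin{proof}
An anchor $p\in Q'$ lies in $[i-2L,j+2L]$ and has $2^{e(p)}<2L$. Its symbol therefore occurs $f\ge h$ times in $[i-4L,j+4L]$, and has at most $\lceil f/h\rceil\le2f/h$ anchors there. The values $f$ of distinct symbols add up to at most $9L$, which gives the first claim.

A symbol with $c\ge h$ or more occurrences in $[i,j]$ has an anchor among them. For each such anchor $p$, the interval $[i,j]$ itself shows that $e(p)\le\lceil\lg L\rceil\le E$. So $p\in Q$, and $p$ is listed.
\end{proof}

A query lists the indexes of $Q'$, and keeps an index $r$ only if $P[r]$ is the leftmost anchor of its symbol in $[i,j]$. This holds exactly when $P[r]\in[i,j]$, and either $r-h$ precedes the first index of the symbol or $P[r-h]<i$. We are left with $O(L/h)$ indexes of distinct symbols, and these symbols include all the answers.

From each remaining index, of a symbol $x$, we compute $\last_x(i-1)$ and $\last_x(j)$ by Lemma~\ref{lem:finger}. Their difference is the frequency $f_x$ of $x$ in $[i,j]$, and we report $x$ through (\ref{eq:occ}) if $f_x\ge c$. Both searches start from an occurrence inside the range, so they take $O(1+f_x/S)$ time. Since $\sum f_x\le L$ and $c/2<h\le S$, the total time is $O(L/h+L/S)=O(L/c)$.

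\subsection{Large Counts}\label{sec:large}

Suppose $c\ge2S$, and let $K$ be the least power of two with $Kc>L$. Then $2\le K\le k$ and $Kc\le2L$. In particular, $g=KS$ satisfies $g\le L\le n$. We build the following structure for every power of two $2\le K\le k$ with $KS\le n$.

Take the $(K,g)$-zones of the renamed array, and cut them into aligned \emph{pieces} of length $g$. For a piece that starts at position $p$, in a zone of $x$, we store a \emph{checkpoint}: the larger of $\last_x(p-1)$ and the first index of $x$. This is always an index of $x$. The checkpoints of a zone are stored consecutively. By Lemma~\ref{lem:zones}(a) there are at most $8Kn/g=8n/S$ of them.

For each window $W$ of level at least $\lg g$, we store a list with one entry for each symbol $x$ that is $K$-heavy in $W$. Exactly one zone of $x$ contains $W$, and the entry points to the checkpoint of that zone for the first piece of $W$. The number of entries is at most $\sum_{2^\ell\ge g}4K\cdot3n/2^\ell\le24n/S$, and the same sum bounds the number of lists. With $O(\lg n)$ bits per entry and per checkpoint, the space over all $K$ is $O((n/S)\lg n\lg k)=O(n)$ bits.

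A query takes the window $W$ of Lemma~\ref{lem:zones}(b). Its list has fewer than $4K$ distinct symbols, and includes all the answers because $c>L/K$. For each listed symbol $x$, we read the checkpoints of the pieces that contain $i$ and $j$. From them we compute $\last_x(i-1)$ and $\last_x(j)$, respectively, by Lemma~\ref{lem:finger}. We report $x$ through (\ref{eq:occ}) if their difference is at least $c$.

Each search ends at most $f+1$ indexes away from its checkpoint, where $f$ is the frequency of $x$ in the piece. One search may be slow, but all the symbols use the same two intervals of $A$, so the values $f$ add up to at most $2g$. The total time is $O(K+g/S)=O(K)=O(L/c)$.

\subsection{Adding Up the Space}\label{sec:total}

We add the bounds of Lemmas~\ref{lem:layout}, \ref{lem:pos}, \ref{lem:finger} and \ref{lem:mid}, of (\ref{eq:small}), and of Section~\ref{sec:large}. For some constant $C$ independent of $t$, the encoding has at most
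\[
n\lg k-\Big(1-\frac1t\Big)\Phi+C\,\frac\Phi t+Cn\lg\Big(2+\frac\Phi n\Big)+Cn\lg t
\]
bits. We now fix $t$ as the least power of two with $t\ge2(C+1)$. Writing $\varphi=\Phi/n$, the space is at most
\[
n\lg k+n\big(C\lg(2+\varphi)-\varphi/2\big)+O(n).
\]
The expression in parentheses is bounded above by a constant for all $\varphi\ge0$. The space is therefore $n\lg k+O(n)=n\lg(1/\tau)+O(n)$ bits.

The three cases cover every $c$. Each takes $O(L/c)=O(1/\tau')$ time and words of working memory, and yields the frequencies of the answers and constant-time access to their occurrences. Of Theorem~\ref{thm:main}, only the construction time remains to be shown.

\section{Construction}\label{sec:constr}

We first sort $A$ to replace its elements by integers in $[0,n)$, using $O(n\log n)$ comparisons. The remaining steps are as follows.

\begin{enumerate}
\item We compute the frequencies in all the windows with an array of counters, which we clear by rescanning each window. This takes $O(n)$ time per level. There are at most $\sum_{2^\ell\ge k}4k\cdot3n/2^\ell=O(n)$ pairs formed by a window of level at least $\lg k$ and a symbol that is $k$-heavy in it. Sorting the pairs by symbol and left end, and merging the windows, gives the $(k,k)$-zones and the renamed array.

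\item Lemma~\ref{lem:names} takes $O(n)$ time. Sorting gives the indexes and the handles. A constant number of scans then give the credits, the residue $a$, and the structures of Lemmas~\ref{lem:layout}, \ref{lem:pos} and \ref{lem:finger}.

\item We find the exponent of an anchor in $O(h)$ time, by trying each run of $h$ consecutive occurrences that includes it. This is $O(n)$ time for each of the $O(\log\log n)$ values of $h$. All the instances of Lemma~\ref{lem:locate} together have $O(n)$ lists and $O(n)$ handles, which we sort and encode.

\item For Section~\ref{sec:large} we count the frequencies in all the windows once more, now on the renamed array. A symbol of frequency $f>0$ in a window $W$ is listed for the powers of two $K\ge2$ with $|W|/(4f)<K\le\min(k,|W|/(2S),n/S)$. We enumerate them in $O(1)$ time plus $O(1)$ per value. This produces $O((n/S)\lg k)=O(n)$ entries overall. Sorting and merging them gives the zones and the pointers. Each of the $O(n)$ checkpoints is found by binary search in an occurrence list.
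\end{enumerate}

Every step is deterministic and takes $O(n\log n)$ time. Theorem~\ref{thm:main} is proved.

\section{Conclusions}

We have shown that $n\lg(1/\tau)+O(n)$ bits suffice to answer range $\tau'$-majority queries in $O(1/\tau')$ time for all $\tau'\ge\tau$. For $1/\tau\le n/\lg n$, this is within $O(n)$ bits of what is needed merely to count the $\tau$-majorities with unlimited time. Thus optimal time at every threshold, exact frequencies and access to all the occurrences together cost only a constant number of extra bits per element.

We have made no attempt to reduce that constant, and it matters when $\tau$ is large. In particular, our bounds do not determine the optimal number of bits per element for $\tau=1/2$. At the other extreme, $1/\tau>n/\lg n$, our upper and lower bounds differ by $O(n\log\log n)$ bits.

Finally, our query time is optimal with respect to the largest possible number of answers, not the actual one. A reduction from set intersection \cite{GN17} suggests that fully output-sensitive time is out of reach in general. It would be interesting to know whether a logarithmic factor can be saved on queries with few answers, within the space of Theorem~\ref{thm:main}.

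\end{document}
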